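\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{framed}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\opt}{opt}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\prob}{\textsc{Singleton Min-Max Reachability Temporal Ordering}}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{openproblem}{Open Problem}
\newtheorem*{known}{Theorem}

\title{Near-optimal hardness of ordering edges to minimise\\ temporal reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The order in which the edges of a graph become active determines how far a spreading process can travel. Enright, Meeks and Skerman introduced the problem of choosing this order to minimise the largest number of vertices reachable from one vertex. They showed that it is $\NP$-hard to approximate within any factor below $31/30$, and gave a $2^{\Delta+1}/(\Delta+1)$-approximation for graphs of maximum degree $\Delta$.

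We prove that the problem is $\NP$-hard to approximate within $n^{1-\varepsilon}$ on $n$-vertex graphs, for every $\varepsilon>0$, and within $2^{\Omega(\Delta)}$ on bipartite graphs of maximum degree $\Delta$, for every large fixed $\Delta$. The first bound is optimal up to the factor $n^{\varepsilon}$, and the second up to the constant in the exponent. We also prove that the exact problem is $\NP$-complete on trees. These results answer two questions of Enright, Meeks and Skerman.
\end{abstract}

\section{Introduction}

In a temporal graph each edge is available only at prescribed times, and a path can be followed only if its edges are available in the right order \cite{kkk,meeks}. If the edges are contacts along which an infection can pass, then the number of vertices reachable from $v$ bounds the size of an outbreak that begins at $v$. This has motivated the study of interventions that keep all reachability sets small, such as deleting contacts \cite{emmz} or delaying them \cite{dp}.

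Enright, Meeks and Skerman \cite{ems} considered an intervention in which every contact still takes place, but we may choose their order. Their main hardness theorem states that finding the best order is $\NP$-hard even when edges can be scheduled independently and the degree is bounded. Their reduction distinguishes maximum reachability $30$ from $31$, and so excludes approximation ratios below $31/30$. On the positive side, they used edge colourings to achieve the ratio $2^{\Delta+1}/(\Delta+1)$, and gave an algorithm for trees that is efficient when the permitted reachability is small. They asked whether some constant ratio is achievable on all graphs, and whether the problem is $\NP$-complete on trees. Later work has considered choosing times to \emph{maximise} reachability \cite{bbcov,bcv}, and the first of the two questions is recalled in \cite{bcv}. We know of no later improvement to these bounds for the minimisation problem.

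We answer both questions, and show that the edge-colouring algorithm is close to the best possible. Section~\ref{sec:notation} fixes notation, Section~\ref{sec:problem} defines the problem, and Section~\ref{sec:summary} describes our results and methods. The inapproximability results are proved in Section~\ref{sec:approx}, and trees are treated in Section~\ref{sec:trees}.

\subsection{Notation and basic facts about reachability}\label{sec:notation}

Graphs are finite, simple and undirected, logarithms are to base two, and $[n]=\{1,\ldots,n\}$. Two edges are \emph{incident} if they share a vertex. An \emph{ordering} of a graph $G$ is a bijection $t\colon E(G)\to[|E(G)|]$, and we call $t(e)$ the \emph{time} of $e$. A vertex $u$ \emph{reaches} $v$ if there is a path from $u$ to $v$, possibly with no edges, along which the times increase. We write $\reach_{G,t}(u)$ for the set of vertices that $u$ reaches. The \emph{maximum reachability} of $t$ is $\max_u|\reach_{G,t}(u)|$, and $\opt(G)$ is the minimum of this quantity over all orderings.

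It will be convenient to measure reachability from edges. Given an ordering, write $e\preceq f$ if there is a sequence of edges $e=e_0,\ldots,e_j=f$, with $j\ge0$, in which consecutive edges are incident and the times increase. Let $R(e)$ be the set of all endpoints of edges $f$ with $e\preceq f$.

\begin{obs}\label{obs:R}
If $e\preceq f$ then $R(e)\supseteq R(f)$. If $z$ is an endpoint of $e$ then $R(e)\subseteq\reach_{G,t}(z)$.
\end{obs}

The first statement holds because $\preceq$ is transitive. For the second, induction on $j$ shows that $z$ reaches both endpoints of $e_j$ by time $t(e_j)$.

We also use the following facts from \cite{ems}.

\begin{lma}[\cite{ems}]\label{lma:ems}
Let $G$ be a graph.
\begin{enumerate}
\item[(i)] If $E(G)$ can be partitioned into $r$ subgraphs whose components each have at most $m$ vertices, then $\opt(G)\le m^r$.
\item[(ii)] Some optimal ordering places all edges incident with leaves before all other edges.
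\item[(iii)] Under any ordering, every vertex reached by a leaf is also reached by its neighbour.
\end{enumerate}
\end{lma}

\subsection{The problem considered}\label{sec:problem}

We study the following problem, which is easily seen to belong to $\NP$.

\begin{framed}
\noindent\textbf{\prob}\\
\textit{Input:} A graph $G$ and a positive integer $k$.\\
\textit{Question:} Is $\opt(G)\le k$?
\end{framed}

This is a special case of the more general problem in \cite{ems}, where prescribed classes of edges must be active together. All our lower bounds therefore apply to that problem too.

If $G$ has $n$ vertices and maximum degree $\Delta$, then Lemma~\ref{lma:ems}(i) and Vizing's theorem give
\[
\Delta+1\le\opt(G)\le\min\{n,2^{\Delta+1}\},
\]
and an ordering within the upper bound can be found in polynomial time \cite{ems}. The resulting approximation ratio is at most $2^{\Delta+1}/(\Delta+1)$, and is also $O(n/\log n)$.

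\subsection{Summary of results}\label{sec:summary}

Our main result, Theorem~\ref{thm:general}, is that it is $\NP$-hard to distinguish $\opt(G)\le n^{\varepsilon}$ from $\opt(G)\ge n^{1-\varepsilon}$. Theorem~\ref{thm:degree} shows that, on bipartite graphs of any large fixed maximum degree $\Delta$, the best polynomial-time approximation ratio is $2^{\Theta(\Delta)}$ unless $\PP=\NP$. Theorem~\ref{thm:trees} shows that the decision problem is $\NP$-complete on trees of radius three.

The two inapproximability results share one construction. We replace the edges of a base graph by many well-connected blocks, arranged along cosets in a finite group. If the blocks can be scheduled in a few rounds, reachability is small. The main difficulty is the converse, since an arbitrary ordering can interleave blocks and can treat different copies differently. We show that, under any ordering, almost every edge multiplies the number of reachable vertices in each direction that has not yet been used. This allows us to recover a schedule with few rounds from any ordering of small reachability.

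We start from known hardness results for graph colouring \cite{huang,bot} and for scheduling \cite{yuan}, which are stated where they are used. Lemma~\ref{lma:line} is essentially due to Esperet, Gimbel and King \cite{egk}. A similar logarithmic rescaling of the colouring gap of \cite{huang} was used by Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y \cite{kowz}. Lines in moment-curve directions appear in Wenger's graphs \cite{wenger}, and the edge-peeling argument in Lemma~\ref{lma:sparse} is familiar from work on monotone paths (see \cite{bkpstw}).

\section{Hardness of approximation}\label{sec:approx}

We describe the common construction in Section~\ref{sec:lift}. We apply it to general graphs in Section~\ref{sec:general}, and to graphs of bounded degree in Section~\ref{sec:degree}.

\subsection{A lifting construction}\label{sec:lift}

A \emph{typed graph} is a graph $B$ in which every edge has a \emph{type} from some set $[D]$. Its \emph{width} is the largest number of vertices in a connected subgraph whose edges all have the same type. An \emph{$r$-separation} of a set of edges assigns each of them one of $r$ labels, so that incident edges of different types receive different labels.

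Let $0<\beta,\theta<1$ and $M\ge1$. A bipartite graph $\Gamma$, with $q$ vertices on each side and at least one edge, is a \emph{$(\beta,\theta,M)$-connector} if it has the following properties.
\begin{enumerate}
\item[(C1)] Any two sets of at least $\beta q$ vertices, on opposite sides, are joined by at least $\beta^2|E(\Gamma)|/4$ edges.
\item[(C2)] For every subgraph with at least $\theta|E(\Gamma)|$ edges, every ordering of this subgraph, and each side $S$, the subgraph has an edge $e$ with $|R(e)\cap S|\ge M+1$. Here $R(e)$ is computed in the subgraph.
\end{enumerate}

Fix a typed graph $B$, a $(\beta,\theta,M)$-connector $\Gamma$, and a finite group $\Omega$ with subgroups $U_1,\ldots,U_D$ of order $q$. The \emph{lift} $G$ has vertex set $V(B)\times\Omega$. For every edge $pp'$ of $B$, of type $i$ say, and every left coset $L$ of $U_i$, we add a copy of $\Gamma$ with sides $\{p\}\times L$ and $\{p'\}\times L$. We call this copy a \emph{block}, and give its edges type $i$. Every edge of $G$ lies in exactly one block.

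We first show that a separation of $B$ gives a good ordering of $G$.

\begin{lma}\label{lma:up}
If $B$ has width at most $b$ and $E(B)$ has an $r$-separation, then $\opt(G)\le(bq)^r$.
\end{lma}
\begin{proof}
Give each edge of $G$ the label of the edge of $B$ from which it arose. This is an $r$-separation of $E(G)$, so all edges in a component of one label class have the same type $i$. The vertices of such a component have at most $b$ different first coordinates, and their second coordinates lie in one coset of $U_i$. Now apply Lemma~\ref{lma:ems}(i).
\end{proof}

The next two lemmas will be used for the converse. Given an ordering of $G$, an edge $e$, an endpoint $z=(p,x)$ of $e$, and a set $\Pi\subseteq\Omega$, define
\[
\rho(e,z,\Pi)=|R(e)\cap(V(B)\times x\Pi)|.
\]
By Observation~\ref{obs:R}, this is at most the maximum reachability, and
\begin{equation}\label{eq:mono}
\rho(e,z,\Pi)\ge\rho(e',z,\Pi)\quad\text{whenever $e$ and $e'$ contain $z$ and $t(e)<t(e')$.}
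\end{equation}

\begin{lma}\label{lma:growth}
Fix an ordering of $G$, a type $i$ and a number $w>0$. Let $\Pi,\Pi'\subseteq\Omega$ be such that the sets $u\Pi$, for $u\in U_i$, are pairwise disjoint, and $u\Pi\subseteq\Pi'$ for all $u\in U_i\setminus\{1\}$. Then, in each block of type $i$, fewer than $2\theta|E(\Gamma)|$ edges $e$ violate the following implication:
\begin{quote}
if $\rho(e,z,\Pi)\ge w$ for some endpoint $z$ of $e$, then $\rho(e,z',\Pi')\ge Mw$ for both endpoints $z'$ of $e$.
\end{quote}
\end{lma}
\begin{proof}
Fix a side $S=\{p\}\times L$ of the block. Let $F$ be the set of edges of the block for which the hypothesis holds at the endpoint in $S$, but the conclusion fails. It suffices to show that $|F|<\theta|E(\Gamma)|$.

Suppose not, and apply (C2) to $F$ with the order inherited from $G$. We obtain an edge $e\in F$ and edges $f_1,\ldots,f_m\in F$, where $m\ge M+1$, such that $e\preceq f_j$ for each $j$ and their endpoints $(p,x_1),\ldots,(p,x_m)$ in $S$ are distinct. Since $f_j\in F$ and $R(e)\supseteq R(f_j)$, the set $R(e)$ has at least $w$ vertices with second coordinate in $x_j\Pi$.

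Let $z'$ be either endpoint of $e$, and let $x\in L$ be its second coordinate. Then $x_j=xu_j$ for distinct $u_1,\ldots,u_m\in U_i$. The sets $x_j\Pi$ are therefore pairwise disjoint, and all but at most one of them lie in $x\Pi'$. Hence $\rho(e,z',\Pi')\ge(m-1)w\ge Mw$, contradicting $e\in F$.
\end{proof}

\begin{lma}\label{lma:down}
Suppose that $F\subseteq E(G)$ has an $r$-separation and omits fewer than $\beta^2|E(\Gamma)|/4$ edges of each block. Then some set of at least $(1-2^{r+1}\beta)|E(B)|$ edges of $B$ has an $r$-separation.
\end{lma}
\begin{proof}
For $z\in V(G)$, let $\Lambda_i(z)$ be the set of labels on the edges of $F$ of type $i$ at $z$. Thus $\Lambda_i(z)\cap\Lambda_j(z)=\emptyset$ for $i\ne j$.

Consider a block of type $i$, and partition each side into classes according to the value of $\Lambda_i$. Call a vertex \emph{rare} in this block if its class has fewer than $\beta q$ vertices. Each side has at most $2^r\beta q$ rare vertices. If $z$ and $z'$ lie on opposite sides and neither is rare, then (C1) provides an edge of $F$ between their classes. The label of this edge belongs to $\Lambda_i(z)\cap\Lambda_i(z')$.

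Now choose $x\in\Omega$ uniformly at random, and let $pp'$ be an edge of $B$ of type $i$. The vertices $(p,x)$ and $(p',x)$ lie on opposite sides of the block given by $pp'$ and $xU_i$. Conditioned on this coset, each of them is rare with probability at most $2^r\beta$. So
\[
\Lambda_i(p,x)\cap\Lambda_i(p',x)\ne\emptyset
\]
with probability at least $1-2^{r+1}\beta$. Fix an $x$ for which this holds for at least that proportion of the edges of $B$, and give each such edge a label from the corresponding intersection. Edges of different types $i,j$ at $p$ receive labels from the disjoint sets $\Lambda_i(p,x)$ and $\Lambda_j(p,x)$, so this is an $r$-separation.
\end{proof}

\subsection{General graphs}\label{sec:general}

In this section we prove our main result.

\begin{thm}\label{thm:general}
For every fixed $0<\varepsilon<1/2$, it is $\NP$-hard to distinguish $n$-vertex graphs $G$ with $\opt(G)\le n^{\varepsilon}$ from those with $\opt(G)\ge n^{1-\varepsilon}$. Consequently, unless $\PP=\NP$, there is no $\varepsilon>0$ for which $\opt(G)$ can be approximated within $n^{1-\varepsilon}$ in polynomial time.
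\end{thm}

We reduce from approximate graph colouring. Huang proved the following with $2^{\Omega(K^{1/3})}$ in place of $2^{K^{1/4}}$. (A much larger gap has recently been announced \cite{openai}, but we do not need it.)

\begin{known}[\cite{huang}]
For every sufficiently large constant $K$, it is $\NP$-hard to distinguish graphs $H$ with $\chi(H)\le K$ from those with $\chi(H)>2^{K^{1/4}}$.
\end{known}

Set $r=2\lceil\log\lceil\log K\rceil\rceil+2$ and $\ell=\lceil2r/\varepsilon\rceil$. Since $\ell=O(\log\log K)$, we can fix $K$ large enough that Huang's theorem applies and $2^{\ell^3}\le K^{1/4}$.

Let $H$ be an instance, with vertex set $[N]$. Deleting a vertex of degree at most one affects neither case, so we may assume that $H$ has minimum degree at least two. Let $B$ be the line graph of $H$, and let the type of an edge $\{e,f\}$ of $B$ be the common vertex of $e$ and $f$. Then $B$ has at most $N^2$ vertices and width at most $N$.

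The next lemma is a form of the bounds in \cite{egk}. We include the short proof.

\begin{lma}\label{lma:line}
If $\chi(H)\le K$, then $E(B)$ has an $r$-separation. If $E(B)$ has an $r'$-separation for some $r'$, then $\chi(H)\le2^{2^{r'}}$.
\end{lma}
\begin{proof}
Suppose that $H$ is properly coloured by binary strings with positions $0,\ldots,\lceil\log K\rceil-1$. For $e\in E(H)$, let $\pi(e)$ be the first position at which the colours of its endpoints differ. As labels we use $r$ functions from positions to $\{0,1\}$: the two constant functions, the binary digits of the position, and the complements of these digits. Any prescribed values at one or two positions are attained by one of these functions.

Under a label $g$, say that $e$ \emph{chooses} the unique endpoint whose colour has the bit $g(\pi(e))$ in position $\pi(e)$. If $e$ and $f$ share the vertex $v$, there is a label under which both choose $v$; assign it to $\{e,f\}$. Any edge of $B$ at $e$ with label $g$ then has as its type the vertex that $e$ chooses under $g$. So we have an $r$-separation.

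For the second statement, let $\Lambda_v(e)$ be the set of labels on the edges of type $v$ at $e$, and colour $v$ with the family $\{\Lambda_v(e):e\ni v\}$. The members of this family are non-empty, as $v$ has degree at least two. They pairwise intersect, as $\Lambda_v(e)$ and $\Lambda_v(f)$ both contain the label of $\{e,f\}$. For $e=uv$, however, $\Lambda_u(e)$ and $\Lambda_v(e)$ are disjoint. Hence $u$ and $v$ have different colours.
\end{proof}

We now specify the lift. Put
\[
\beta=\frac{1}{2^{\ell^3+2}|E(B)|},\qquad\theta=\frac{\beta^2}{8N^{\ell}},
\]
choose a prime $q$ between $N^2(2/\theta)^{\ell}$ and twice this number, and put $M=\theta q/2$.

We take $\Gamma=K_{q,q}$, which clearly satisfies (C1). A subgraph with at least $\theta q^2$ edges has a vertex outside $S$ of degree at least $\theta q\ge M+1$, and the earliest edge at this vertex verifies (C2).

Finally, let $\Omega$ be the additive group $\mathbb{F}_q^{\ell}$, and let $U_i$ be spanned by $(1,i,\ldots,i^{\ell-1})$ for $i\in[N]$. By the Vandermonde determinant, any $\ell$ or fewer of these vectors are linearly independent. The lift $G$ has $n=|V(B)|q^{\ell}$ vertices. Since $\ell$ is a constant, it can be constructed in time polynomial in $N$.

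\begin{lma}\label{lma:sound-general}
If $\opt(G)<M^{\ell}$, then $E(B)$ has an $\ell^3$-separation.
\end{lma}
\begin{proof}
Fix an ordering with maximum reachability less than $M^{\ell}$. For $A\subseteq[N]$, let $\Pi_A$ be the subspace $\sum_{i\in A}U_i$. For an edge $e$ of $G$ with endpoint $z$, let
\[
\mathcal{F}(e,z)=\{A\subseteq[N]:\rho(e,z,\Pi_A)\ge M^{|A|}\}.
\]
This family contains $\emptyset$, and each of its members has size less than $\ell$.

Call an edge $e$ of type $i$ \emph{good} if, for both endpoints $z$, we have $A\cup\{i\}\in\mathcal{F}(e,z)$ whenever $A\in\mathcal{F}(e,z)$. If $|A|<\ell$ and $i\notin A$, then $U_i\cap\Pi_A=\{0\}$, so Lemma~\ref{lma:growth} applies with $\Pi=\Pi_A$, $\Pi'=\Pi_{A\cup\{i\}}$ and $w=M^{|A|}$. There are at most $N^{\ell}$ such sets $A$. In each block, the number of edges that are not good is therefore less than
\[
2\theta N^{\ell}|E(\Gamma)|=\beta^2|E(\Gamma)|/4.
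\]

\begin{claim}\label{clm:kernel}
The set of good edges has an $\ell^3$-separation.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:kernel}]
Let $e=zz'$ be a good edge of type $i$. Every member of maximum size in $\mathcal{F}(e,z)$ or in $\mathcal{F}(e,z')$ contains $i$. Moreover, if $i\in A$ then the second coordinates of $z$ and $z'$ lie in the same coset of $\Pi_A$, so $\rho(e,z,\Pi_A)=\rho(e,z',\Pi_A)$. The two families therefore have the same members of maximum size.

Let $\mathcal{M}(e)$ be the set of these members, $m(e)$ their size, and $\kappa(e)$ their intersection. Note that $i\in\kappa(e)$. We label $e$ with the triple
\[
\bigl(m(e),\ |\kappa(e)|,\ |\kappa(e)\cap[i]|\bigr)\in[\ell]^3,
\]
whose last entry is the position of $i$ in $\kappa(e)$.

Suppose that good edges $e$ and $e'$ share a vertex $z$ and have the same label, with $t(e)<t(e')$. By \eqref{eq:mono}, $\mathcal{F}(e,z)\supseteq\mathcal{F}(e',z)$. As $m(e)=m(e')$, it follows that $\mathcal{M}(e)\supseteq\mathcal{M}(e')$, and hence that $\kappa(e)\subseteq\kappa(e')$. These two sets have the same size, so they are equal. The types of $e$ and $e'$ occupy the same position in this set, so they too are equal.
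\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{clm:kernel})}
\end{proof}

By Lemma~\ref{lma:down}, some set of at least $(1-2^{\ell^3+1}\beta)|E(B)|=|E(B)|-\frac12$ edges of $B$ has an $\ell^3$-separation. This set must be all of $E(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Note that $N\le q\le n^{1/\ell}$. If $\chi(H)\le K$, then Lemmas~\ref{lma:line} and~\ref{lma:up} give
\[
\opt(G)\le(Nq)^r\le q^{2r}\le n^{2r/\ell}\le n^{\varepsilon}.
\]
If $\chi(H)>2^{K^{1/4}}\ge2^{2^{\ell^3}}$, then $E(B)$ has no $\ell^3$-separation, by Lemma~\ref{lma:line}. Lemma~\ref{lma:sound-general} and the choice of $q$ then give
\[
\opt(G)\ge(\theta/2)^{\ell}q^{\ell}\ge N^2q^{\ell-1}\ge n/q\ge n^{1-1/\ell}\ge n^{1-\varepsilon}.
\]
An approximation with ratio less than $n^{1-2\varepsilon}$ would distinguish the two cases, and $\varepsilon$ can be arbitrarily small.
\end{proof}

\subsection{Graphs of bounded degree}\label{sec:degree}

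The graphs of the previous section have large degree. We now show that the exponential dependence on the degree in the algorithm of \cite{ems} cannot be avoided.

\begin{thm}\label{thm:degree}
There is a constant $c>0$ with the following property. For every sufficiently large fixed $\Delta$ there is an integer $k$ such that it is $\NP$-hard to distinguish, among bipartite graphs $G$ of maximum degree at most $\Delta$, those with $\opt(G)\le k$ from those with $\opt(G)>2^{c\Delta}k$.
\end{thm}

We first need connectors of logarithmic degree.

\begin{lma}\label{lma:sparse}
For all $0<\beta,\theta<1$ there is a constant $C$ such that, for every sufficiently large $q$, there is a $(\beta,\theta,q^{7/8})$-connector with sides of size $q$ and maximum degree at most $C\log q$.
\end{lma}
\begin{proof}
Let $s=(1100/\theta)\log q$, and include each of the $q^2$ possible edges independently with probability $s/q$. With probability tending to one as $q\to\infty$, the resulting graph $\Gamma$ has the following properties.
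\begin{enumerate}
\item[(a)] Every degree lies between $s/2$ and $2s$.
\item[(b)] Any two sets of at least $\beta q$ vertices, on opposite sides, are joined by at least $\beta^2sq/2$ edges.
\item[(c)] Every non-empty set $X$ of at most $q^{15/16}$ vertices spans fewer than $32|X|$ edges.
\end{enumerate}
Indeed, by Chernoff's inequality, (a) fails with probability at most $4qe^{-s/8}$, and (b) with probability at most $4^qe^{-\beta^2sq/8}$. The probability that (c) fails is at most
\[
\sum_{1\le x\le q^{15/16}}(2q)^x\binom{x^2}{32x}\Bigl(\frac sq\Bigr)^{32x}
\le\sum_{1\le x\le q^{15/16}}\Bigl(2q\Bigl(\frac{xs}{q}\Bigr)^{32}\Bigr)^x
\le\sum_{x\ge1}\Bigl(\frac{2s^{32}}{q}\Bigr)^x=o(1).
\]
Fix such a graph. By (a) we may take $C=2200/\theta$, and $sq/2\le|E(\Gamma)|\le2sq$. Thus (b) implies (C1).

For (C2), consider an ordered set $F_0$ of at least $\theta|E(\Gamma)|\ge550q\log q$ edges. Obtain $F_{j+1}$ from $F_j$ by deleting, simultaneously at every vertex, the $128$ latest edges of $F_j$ at that vertex (or all of them, if there are fewer). Each step deletes at most $256q$ edges, so $F_h$ contains an edge $e$ for $h=\lceil\log q\rceil$.

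Let $X_j$ be the set of endpoints of edges $f\in F_j$ with $e\preceq f$, where $\preceq$ is taken in $F_0$. Then
\[
\emptyset\ne X_h\subseteq\cdots\subseteq X_0=R(e).
\]
Each vertex of $X_{j+1}$ lies on an edge $f\in F_{j+1}$ with $e\preceq f$, and on at least $128$ edges of $F_j$ later than $f$. These later edges have both endpoints in $X_j$, so $X_j$ spans at least $64|X_{j+1}|$ edges. If $|X_0|\le q^{15/16}$, then (c) gives $|X_j|>2|X_{j+1}|$ for every $j<h$. This would imply $|X_0|>2^h\ge q$, a contradiction.

So $|R(e)|>q^{15/16}$. Every vertex of $R(e)$ has a neighbour in $R(e)$, so by (a) each side contains at least $q^{15/16}/(2s+1)\ge q^{7/8}+1$ vertices of $R(e)$, for large $q$.
\end{proof}

We reduce from the following standard consequence of the PCP theorem \cite{almss}. See \cite{petrank}, and \cite{bot} for a gap-preserving reduction with bounded degree.

\begin{known}[\cite{almss,petrank,bot}]
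There are constants $d$ and $0<\delta<1$ for which it is $\NP$-hard to distinguish, among graphs $H$ of maximum degree at most $d$, those that are $3$-colourable from those in which every map $V(H)\to[3]$ leaves at least $\delta|E(H)|$ edges monochromatic.
\end{known}

Let $H$ be an instance, without isolated vertices. Greedily find a proper colouring $\psi\colon V(H)\to[d+1]$, and put $D=d+3$. To form $B$, subdivide every edge of $H$ once, and give type $\psi(v)$ to all the resulting edges at each original vertex $v$. Then attach two pendant edges to each original vertex, of types $d+2$ and $d+3$. The graph $B$ is bipartite, its width and maximum degree are at most $D$, and $|E(B)|\le6|E(H)|$. Set
\[
\beta=\frac{\delta}{100d},\qquad\theta=\frac{\beta^2}{8D^4}.
\]

\begin{lma}\label{lma:three}
If $H$ is $3$-colourable, then $E(B)$ has a $3$-separation. If some set of at least $(1-16\beta)|E(B)|$ edges has a $3$-separation, then some map $V(H)\to[3]$ leaves fewer than $\delta|E(H)|$ edges monochromatic.
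\end{lma}
\begin{proof}
Given a proper $3$-colouring, label the non-pendant edges at each original vertex with its colour, and label its two pendant edges with the other two colours.

For the second statement, call an original vertex $v$ \emph{intact} if all its edges in $B$ are labelled. The pendant edges at an intact vertex $v$ have different labels, so its remaining edges all have the third label. Take this as the colour of $v$, and colour the other vertices arbitrarily. If $u$ and $v$ are intact and adjacent in $H$, then their edges to the subdividing vertex have different types, so their colours differ. Each edge of $B$ contains exactly one original vertex, so at most $16\beta|E(B)|$ vertices are not intact. Hence at most $96d\beta|E(H)|<\delta|E(H)|$ edges are monochromatic.
\end{proof}

Let $C$ be given by Lemma~\ref{lma:sparse}. For large $\Delta$, put $q=\lfloor2^{\Delta/(CD)}\rfloor$ and $M=q^{7/8}$, and let $\Gamma$ be a connector as in that lemma.

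This time we cannot afford to cube the number of labels, so we use a non-commutative group. Let $U_1,\ldots,U_D$ be cyclic groups of order $q$. Each element of their free product has a unique normal form, as a product of non-identity elements with consecutive factors from different groups. Let $X$ be the finite set of normal forms with at most four factors. Let $U_i$ act on $X$ by left multiplication, except that it fixes every form with four factors whose first factor is not in $U_i$. These actions define a homomorphism from the free product to the symmetric group on $X$. The image of $g\in X$ sends the identity to $g$, so this homomorphism is injective on $X$. We take $\Omega$ to be its image, and identify each $U_i$ with its copy in $\Omega$.

The lift $G$ is bipartite because $B$ is, and has maximum degree at most $DC\log q\le\Delta$. Both $\Omega$ and $\Gamma$ depend only on $\Delta$, so $G$ can be constructed from $H$ in polynomial time.

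\begin{lma}\label{lma:sound-degree}
If $\opt(G)<M^4$, then some set of at least $(1-16\beta)|E(B)|$ edges of $B$ has a $3$-separation.
\end{lma}
\begin{proof}
Fix an ordering with maximum reachability less than $M^4$. A \emph{word} is a sequence $\sigma=i_1\cdots i_j$ of types in which consecutive types differ. We write $|\sigma|=j$ and
\[
\Pi_\sigma=(U_{i_1}\setminus\{1\})\cdots(U_{i_j}\setminus\{1\}),
\]
with $\Pi_\sigma=\{1\}$ for the empty word. Say that $\sigma$ is \emph{heavy} at $(e,z)$ if $\rho(e,z,\Pi_\sigma)\ge M^{|\sigma|}$. The empty word is always heavy, and no word of length four is ever heavy.

Suppose that $|\sigma|\le3$ and that $\sigma$ does not begin with $i$. Distinct normal forms in $X$ remain distinct in $\Omega$, so the sets $u\Pi_\sigma$, for $u\in U_i$, are pairwise disjoint. They lie in $\Pi_{i\sigma}$ when $u\ne1$. Thus Lemma~\ref{lma:growth} applies with $\Pi=\Pi_\sigma$, $\Pi'=\Pi_{i\sigma}$ and $w=M^{|\sigma|}$.

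Call an edge $e$ of type $i$ \emph{good} if, whenever such a word $\sigma$ is heavy at one endpoint of $e$, the word $i\sigma$ is heavy at both. There are at most $D^4$ words of length at most three. In each block, the number of edges that are not good is therefore less than $2\theta D^4|E(\Gamma)|=\beta^2|E(\Gamma)|/4$.

For a good edge $e$ of type $i$, take a longest word $\sigma$ of length at most three that does not begin with $i$ and is heavy at some endpoint of $e$. Put $\lambda(e)=|\sigma|+1$. Since $i\sigma$ is heavy, $\lambda(e)\in[3]$.

Let $e$ and $e'$ be good edges at a vertex $z$, of different types $i$ and $j$, with $t(e)<t(e')$. As $e'$ is good, some word of length $\lambda(e')$ beginning with $j$ is heavy at $(e',z)$. By \eqref{eq:mono} this word is also heavy at $(e,z)$, and it does not begin with $i$. Hence $\lambda(e)>\lambda(e')$. So $\lambda$ is a $3$-separation of the good edges, and Lemma~\ref{lma:down} completes the proof.
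\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $k=(Dq)^3$ and $c=1/(3CD)$. If $H$ is $3$-colourable, then $\opt(G)\le k$ by Lemmas~\ref{lma:three} and~\ref{lma:up}. In the other case, Lemmas~\ref{lma:three} and~\ref{lma:sound-degree} give
\[
\opt(G)\ge q^{7/2}=\frac{\sqrt q}{D^3}\,k,
\]
which exceeds $2^{c\Delta}k$ when $\Delta$ is sufficiently large.
\end{proof}

\section{The case of trees}\label{sec:trees}

On trees the problem can be solved in time $n\cdot k^{O(k)}$ \cite{ems}. We now show that it is hard when $k$ is unrestricted.

\begin{thm}\label{thm:trees}
\prob\ is $\NP$-complete on trees of radius at most three.
\end{thm}
\begin{proof}
We reduce from the following single-machine scheduling problem. Yuan \cite{yuan} proved that it is $\NP$-hard even when all numbers are written in unary.

\begin{framed}
\noindent\textbf{\textsc{Tardy Jobs with Deadlines}}\\
\textit{Input:} Jobs $1,\ldots,m$, with positive integer processing times $p_j$, integer due dates $d_j$ and integer deadlines $\bar d_j$; and an integer $\tau$ with $0\le\tau\le m$.\\
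\textit{Question:} Can the jobs be sequenced so that $C_j\le\bar d_j$ for every $j$, and $C_j>d_j$ for at most $\tau$ jobs? Here $C_j$ is the total processing time of $j$ and the jobs before it.
\end{framed}

Let $P=\sum_jp_j$. Since always $p_j\le C_j\le P$, we may assume that $p_j-1\le d_j\le P$ and $\bar d_j\le P$. Put $L=m+1$ and $k=LP+m+3$.

Our tree has a root $v_0$ with children $v_1,\ldots,v_m$. For $j\in[m]$, the vertex $v_j$ has children $w_j$ and $u_{j,1},\ldots,u_{j,Lp_j-1}$. We then attach leaves to these vertices, as follows.
\[
\begin{array}{c|cccc}
\text{vertex}&v_0&v_j&w_j&u_{j,i}\\ \hline
\text{leaves}&k-1-LP-\tau&k-2-m-L\bar d_j&k-2-m-Ld_j&k-1-i
\end{array}
\]
All these numbers are positive, and the tree has polynomial size. The vertices $u_{j,i}$ adapt a gadget that is used in \cite{ems} to force edges to be late.

Call an ordering \emph{standard} if all leaf edges come first and, for all $j$ and $i$, the edge $v_ju_{j,i}$ is the $i$th last edge at $v_j$. We claim that every yes-instance has a standard ordering of maximum reachability at most $k$. By Lemma~\ref{lma:ems}(ii), we may put the leaf edges first. The vertex $u_{j,i}$ and its neighbours already account for $k+1-i$ reached vertices, so at most $i-1$ edges at $v_j$ can be later than $v_ju_{j,i}$. The claim follows by induction on $i$.

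Consider any standard ordering. Sequence the jobs in \emph{decreasing} order of $t(v_0v_j)$, and call $j$ \emph{marked} if $t(v_jw_j)>t(v_0v_j)$. Every sequence and every set of marked jobs arises in this way: after the leaf edges, list the edges $v_jw_j$ for unmarked $j$, then the edges $v_0v_j$, then the edges $v_jw_j$ for marked $j$, and finally the edges $v_ju_{j,i}$.

Each $u_{j,i}$ reaches exactly $k$ vertices, and by Lemma~\ref{lma:ems}(iii) we may ignore the leaves. A path arriving at $v_j$ from $v_0$ can reach exactly $Lp_j$ vertices of the subtree rooted at $v_j$, together with $w_j$ if $j$ is marked. Let $\mu$ be the number of marked jobs, and $\mu_j\le m-1$ the number of marked jobs that precede $j$ in the sequence. After time $t(v_0v_j)$, the root therefore reaches exactly $L(C_j-p_j)+\mu_j$ other vertices. We obtain the following counts.
\begin{itemize}
\item The root reaches $k-\tau+\mu$ vertices. This is at most $k$ if and only if $\mu\le\tau$.
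\item The vertex $v_j$ reaches $k+L(C_j-\bar d_j)+\mu_j-m$ vertices. Since $-L<\mu_j-m<0$, this is at most $k$ if and only if $C_j\le\bar d_j$.
\item If $j$ is unmarked, then $w_j$ reaches $k+L(C_j-d_j)+\mu_j-m$ vertices. This is at most $k$ if and only if $C_j\le d_j$.
\item If $j$ is marked, then $w_j$ reaches $k+L(p_j-d_j-1)\le k$ vertices.
\end{itemize}
So the maximum reachability is at most $k$ precisely when every deadline is met, every unmarked job meets its due date, and at most $\tau$ jobs are marked. Such a sequence and marking exist if and only if the scheduling instance is a yes-instance.
\end{proof}

\section{Conclusions and future work}

We have determined the approximability of \prob\ up to a factor of $n^{\varepsilon}$ in terms of the number of vertices, and up to a constant in the exponent in terms of the maximum degree. In particular, no constant approximation ratio is possible unless $\PP=\NP$. We have also shown that the exact problem is hard on trees.

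The constant $c$ in Theorem~\ref{thm:degree} is small, and we have not tried to optimise it. The correct base of the exponential remains unknown.

\begin{openproblem}
Is there a polynomial-time $O((2-\gamma)^{\Delta})$-approximation algorithm for some $\gamma>0$?
\end{openproblem}

Our reduction for trees gives an additive gap of only one, while the approximation ratio achieved for trees in \cite{ems} is $\Delta$. It would be interesting to know whether trees admit a constant-factor approximation, or even an approximation scheme.

\end{document}
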